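\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{propo}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\cx}{\mathcal{X}}
\newcommand{\cc}{\mathcal{C}}
\newcommand{\ck}{\mathcal{K}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\real}{\mathbb{R}}
\newcommand{\ints}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\var}{\mathrm{Var}}
\newcommand{\rect}{\mathrm{rect}}
\newcommand{\otos}{{1{:}s}}
\newcommand{\norm}[1]{\lVert#1\rVert}

\title{A Short Proof of Asymptotic Normality for\\
Scrambled Geometric Net Quadrature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Basu and Mukherjee \cite{BM}, extending a theorem of Loh \cite{Loh}, showed that
the scrambled geometric net estimate of a smooth integral is asymptotically normal
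whenever its variance is at least of order $n^{-1-2/d}(\log n)^{s-1}$. They also
gave conditions under which this lower bound holds. Their proof of normality rests
on Loh's analysis of an exchangeable pair by Stein's method. We give short,
self-contained proofs of both results. Normality follows from the martingale
central limit theorem and one fourth moment computation, which consists of counting
pairings. The lower bound follows by keeping only the resolutions at which the
sample points are uncorrelated.
\end{abstract}

\section{Introduction}

Randomized quasi-Monte Carlo rules can be far more accurate than plain Monte Carlo,
but their points are dependent, so the distribution of their error is harder to
find. The scrambled nets of Owen \cite{Owen95} are rules of this kind on the unit
cube. Basu and Owen \cite{BO} carried them over to products
$\cx^\otos=\prod_{j=1}^s\cx^{(j)}$ of bounded sets in $\real^d$, such as
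triangles. The average $\mu$ of a function $f$ over $\cx^\otos$ is estimated by
\[
\hat\mu=\frac1n\sum_{i=1}^n f(x_i),
\]
where $x_1,\dots,x_n$ form a scrambled geometric net. For smooth $f$, they proved
that $\var(\hat\mu)=O(n^{-1-2/d}(\log n)^{s-1})$, the rate found in
\cite{Owen97b,Owen08} when $d=1$.

A normal confidence interval for $\mu$ calls for a central limit theorem. Loh
\cite{Loh} proved one on the cube by Stein's method of exchangeable pairs. Basu and
Mukherjee \cite{BM} obtained a matching lower bound on the variance for geometric
nets, and then extended Loh's theorem to them. Their lower bound uses a detailed
study of gain coefficients. Their limit theorem uses Propositions 1--5 of Loh's
43-page paper, carried over to the new setting. We know of no other proof.

In this paper we prove both theorems of \cite{BM} directly. The only result we
quote for this purpose is the martingale central limit theorem. The idea is to
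group the points by their first $L\approx\sqrt{\log_b n}$ digits in each
coordinate. Up to a negligible remainder, the error is a sum of group
contributions, and these form a martingale when ordered by the first coordinate. In
the second moment of its quadratic variation, a product of four contributions has
mean zero unless the four groups pair off in every coordinate. If the pairing is the
same in all coordinates, we get the main term. If it is not, the resolutions of the
four factors have one degree of freedom fewer, and we gain a factor $1/\log n$.

The paper is arranged as follows. Section \ref{sec:main} states the two theorems.
Sections \ref{sec:background} and \ref{sec:multi} describe the sampling scheme and
decompose its error. The lower bound is proved in Section \ref{sec:lower} and,
independently of it, asymptotic normality in Section \ref{sec:clt}. Section
\ref{sec:digital} is a by-product, which extends both theorems to digital nets with
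$t>0$. Four supporting lemmas are proved in Appendix \ref{app}.

We close this section with the sources of the ideas we use. The multiresolution of
the error is due to Owen \cite{Owen97a} and, for geometric nets, to \cite{BO}.
Discarding the coarse resolutions is Loh's first step as well. Lemma \ref{lem:size}
is a form of the coefficient bounds in \cite{Owen08,BO}, and Lemma \ref{lem:lower}
follows the Taylor expansion in \cite{BM}. Lemma \ref{lem:cond} is a conditional
form of Owen's observation \cite{Owen97a} that all scrambled $(0,m,s)$-nets give
the same variance; see also the pair counts in \cite{WLD}. Proving normality of a
degenerate multilinear form through martingales and fourth moments goes back at
least to de Jong \cite{dJ}, and Blei and Janson \cite{BJ} treat Rademacher sums
over sparse index sets that resemble ours. Levin \cite{Levin} applies a martingale
limit theorem to the discrepancy of digitally shifted nets, which is a different
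randomization.

\section{Main Results}\label{sec:main}

Throughout, $b\ge2$, $n=b^m$, and $x_1,\dots,x_n$ is a scrambled geometric
$(0,m,s)$-net in base $b$, built from recursive splits that satisfy the sphericity
condition. These terms are defined in Section \ref{sec:background}. The net may be
chosen arbitrarily for each $m$. We write
\[
\sigma^2=\var(\hat\mu),\qquad W=\frac{\hat\mu-\mu}{\sigma},\qquad \theta=b^{-1/d}.
\]
The positive constants $c$ and $C$ may change from line to line. They never depend
on $m$, on the net, or on the levels and boxes introduced below.

\subsection{Smooth functions on $\cx^\otos$}

Each $\cx^{(j)}\subset\real^d$ is bounded and has positive volume. As in \cite{BM},
the product $\cx^\otos$ is \emph{Sobol' extensible}: it has an anchor point $\xi$
such that $\rect[\xi,x]\subseteq\cx^\otos$ for all $x\in\cx^\otos$. Here
$\rect[\xi,x]$ is the axis-parallel rectangle with opposite corners $\xi$ and $x$.
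For $J\subseteq\otos=\{1,\dots,s\}$, let $\nabla^Jf\in\bigotimes_{j\in J}\real^d$
be the array of mixed partial derivatives taken once in some component of $x_j$ for
each $j\in J$. In particular $\nabla^\varnothing f=f$.

\begin{definition}
The function $f$ is \emph{smooth} if, for some $\beta\in(0,1]$, every $\nabla^Jf$
is H\"older continuous on $\cx^\otos$ with exponent $\beta$. The class
$\mathcal F_s$ consists of the smooth $f$ with $\int_{\cx^\otos}\nabla^Jf\ne0$ for
all $J$.
\end{definition}

\subsection{Lower Bound on Variance}

The cells $\cx^{(j)}_v$ of the $j$th split are indexed by finite words $v$ over
$\ints_b=\{0,\dots,b-1\}$, and $|v|$ is the length of $v$. Let $z_{j,v}$ be the
centroid of $\cx^{(j)}_v$, and put
\[
A_{j,v}=\sum_{\alpha\in\ints_b}(z_{j,v\alpha}-z_{j,v})(z_{j,v\alpha}-z_{j,v})^T.
\]

\begin{theorem}\label{thm:lower}
Let $f\in\mathcal F_s$. Suppose that for some $\tilde c>0$ the smallest eigenvalue
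of every $A_{j,v}$ is at least $\tilde c\,b^{-2|v|/d}$. Then, for all large $m$,
\begin{equation}\label{eq:lower}
\sigma^2\ge c\,\frac{(\log n)^{s-1}}{n^{1+2/d}}.
\end{equation}
\end{theorem}

The eigenvalue condition is checked in \cite{BM} for the interval and the triangle.

\subsection{Asymptotic Normality}

\begin{theorem}\label{thm:clt}
Let $f$ be smooth, and suppose that \eqref{eq:lower} holds for all large $m$. Then
$W\to\mathcal N(0,1)$ in distribution as $m\to\infty$.
\end{theorem}

\begin{remark}
These are Theorems 1 and 2 of \cite{BM}. Their Theorem 2 also assumes
$f\in\mathcal F_s$ and $b\ge\max(s,d,2)$, which our proof does not need.
\end{remark}

\section{Background on Scrambled Geometric Nets}\label{sec:background}

We identify a point of $[0,1)^s$ with its $s$ sequences of base $b$ digits. A
\emph{level} is a vector $k=(k_1,\dots,k_s)$ of nonnegative integers. We write
$|k|=\sum_jk_j$ and $\one=(1,\dots,1)$, and compare levels coordinatewise. A
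\emph{box of level $k$} is obtained by prescribing the first $k_j$ digits of
coordinate $j$, for every $j$. The points $a_1,\dots,a_n$ form a
\emph{$(t,m,s)$-net} if every box of level $k$ with $|k|\le m-t$ contains exactly
$b^{m-|k|}$ of them. Except in Section \ref{sec:digital}, we take $t=0$.

To scramble the net, draw independent uniform permutations $\pi_{j,v}$ of
$\ints_b$, one for each coordinate $j$ and each finite word $v$. The $\ell$th digit
of $u_{ij}$ is the image of the $\ell$th digit of $a_{ij}$ under $\pi_{j,v}$, where
$v$ is the prefix of $a_{ij}$ of length $\ell-1$. Each scrambled point $u_i$ has
independent uniform digits. Scrambling permutes the boxes of each level, so
$u_1,\dots,u_n$ is again a net.

A \emph{recursive split} of $\cx^{(j)}$ is a family of Borel cells $\cx^{(j)}_v$,
with the empty word indexing $\cx^{(j)}$ itself. Each $\cx^{(j)}_v$ is the union of
its $b$ children $\cx^{(j)}_{v\alpha}$, which have equal volume and overlap in null
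sets. The \emph{sphericity condition} is
$\operatorname{diam}\cx^{(j)}_v\le C\theta^{|v|}$. It implies that the cells indexed
by the prefixes of a digit sequence $u_j$ shrink to a point $\phi_j(u_j)$. The
\emph{scrambled geometric net} is
$x_i=\phi(u_i)=(\phi_1(u_{i1}),\dots,\phi_s(u_{is}))$. If the domain is not closed,
we extend $f$ to its closure by continuity.

\section{Multiresolution for $\cx^\otos$}\label{sec:multi}

\subsection{Decomposition of the error}

For a level $k$, let $P_kf(u)$ be the average of $f$ over $\prod_j\cx^{(j)}_{v_j}$,
where $v_j$ is the prefix of $u_j$ of length $k_j$. Define
\[
f_k=\sum_{e\in\{0,1\}^s,\ e\le k}(-1)^{|e|}P_{k-e}f .
\]
The function $f_k$ is constant on boxes of level $k$, and $f_0=\mu$. The average
over a cell is the mean of the averages over its children. Therefore,
\begin{equation}\label{eq:zero}
\text{if $k_j\ge1$, then $f_k$ averages to zero over digit $k_j$ of coordinate $j$.}
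\end{equation}
Smoothness enters the proof of Theorem \ref{thm:clt} through the following bound,
which is proved in Appendix \ref{app:size}.

\begin{lemma}\label{lem:size}
If $f$ is smooth, then $|f_k|\le C\theta^{|k|}$.
\end{lemma}

The sum of $f_k$ over $k\le K\one$ telescopes to $P_{K\one}f$, which tends to
$f\circ\phi$ as $K\to\infty$. So $f\circ\phi=\sum_kf_k$. By Lemma \ref{lem:size}
the series converges absolutely and uniformly, which justifies all interchanges of
sums and expectations below. Put $S_k=\sum_if_k(u_i)$. If $0<|k|\le m$, then all
boxes of level $k$ hold equally many points, so $S_k=0$ by \eqref{eq:zero}. Hence
\begin{equation}\label{eq:error}
n(\hat\mu-\mu)=\sum_{|k|>m}S_k .
\end{equation}

\subsection{A vanishing rule}

We call $f_k(u_i)$ a \emph{term}. It is a function of the permutations $\pi_{j,v}$
for which $v$ is a prefix of $a_{ij}$ with $|v|<k_j$, and we say that it
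\emph{uses} these. If $k_j\ge1$, the one with $|v|=k_j-1$ is its \emph{last
permutation} in coordinate $j$.

\begin{lemma}\label{lem:vanish}
A term has conditional mean zero given all permutations except one of its last
permutations. Consequently, a product of terms has mean zero if some factor has a
last permutation that no other factor uses.
\end{lemma}

\begin{proof}
The last permutation in coordinate $j$ affects only digit $k_j$ of $u_{ij}$, and it
makes that digit uniform. Apply \eqref{eq:zero}.
\end{proof}

If $k_j>k'_j$, then $f_{k'}(u_{i'})$ does not use the last permutation of
$f_k(u_i)$ in coordinate $j$. So the $S_k$ in \eqref{eq:error} are centered and
orthogonal, and
\begin{equation}\label{eq:var}
n^2\sigma^2=\sum_{|k|>m}\E S_k^2 .
\end{equation}

\section{Proof of Theorem \ref{thm:lower}}\label{sec:lower}

\subsection{Supporting Lemma}

Write $\norm{f_k}_2^2=\E f_k(u_i)^2$ for the mean square of $f_k$. The next lemma
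is proved in Appendix \ref{app:size}.

\begin{lemma}\label{lem:lower}
Under the hypotheses of Theorem \ref{thm:lower}, there is an integer $K\ge1$ such
that $\norm{f_k}_2\ge c\theta^{|k|}$ for all $k\ge K\one$.
\end{lemma}

\subsection{Completing the Proof of Theorem \ref{thm:lower}}

Take $k\ge K\one$ with $|k|=m+s$. Each box of level $k-\one$ holds exactly one
point of the net. For $i\ne i'$, the terms $f_k(u_i)$ and $f_k(u_{i'})$ therefore
have different last permutations in some coordinate, and are orthogonal by Lemma
\ref{lem:vanish}. Thus $\E S_k^2=n\norm{f_k}_2^2\ge cn\theta^{2m}$. For large $m$
there are at least $cm^{s-1}$ such levels. Since $\theta^{2m}=n^{-2/d}$,
\eqref{eq:var} gives \eqref{eq:lower}. \qed

\section{Martingales and Proof of Theorem \ref{thm:clt}}\label{sec:clt}

We use the following case of McLeish's theorem \cite[Theorem 2.3]{McL}. For each
$m$, let $Y_1,\dots,Y_R$ be a martingale difference sequence, where $R$ and the
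$Y_p$ depend on $m$. If
\begin{equation}\label{eq:mcleish}
\E\max_pY_p^2\to0\qquad\text{and}\qquad\sum_pY_p^2\to1\ \text{ in probability},
\end{equation}
then $\sum_pY_p\to\mathcal N(0,1)$ in distribution.

\subsection{Supporting Lemmas}

Both lemmas are proved by counting in Appendix \ref{app:count}. Let $k^-$ be the
level with coordinates $\max(k_j-1,0)$.

\begin{lemma}\label{lem:fourth}
Let $f$ be smooth and $|k|>m$. If $B$ is a box of level $l\le k^-$ with $|l|\le m$,
then
\[
\Bigl\lVert\sum_{i:\,a_i\in B}f_k(u_i)\Bigr\rVert_4\le C\,b^{(m-|l|)/2}\,\theta^{|k|}.
\]
\end{lemma}

Let $L$ be a positive integer with $sL\le m$. The boxes $B_q$ of level $L\one$ are
indexed by $s$-tuples $q=(q_1,\dots,q_s)$ of words of length $L$. Let $\cc$ be the
$\sigma$-field generated by the $\pi_{j,v}$ with $|v|<L$.

\begin{lemma}\label{lem:cond}
For every bounded measurable $H$, the sum
$\sum_q\E\bigl[\bigl(\sum_{i:\,a_i\in B_q}H(u_i)\bigr)^2\bigm|\cc\bigr]$
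is not random.
\end{lemma}

\subsection{Completing the Proof of Theorem \ref{thm:clt}}

Take $L=\lfloor\sqrt m\rfloor$ and $R=b^L$, with $m$ large. Hypothesis
\eqref{eq:lower} says that
\begin{equation}\label{eq:scale}
n\sigma\ge c\,m^{(s-1)/2}\,b^{m/2}\,\theta^m .
\end{equation}
Set $w(k)=\theta^{|k|-m}$ if $|k|>m$, and $w(k)=0$ otherwise, so that
$0\le w\le1$. If $r\ge1$ coordinates of $k$ vary while the others are fixed, then
\begin{equation}\label{eq:weights}
\sum w(k)\le\sum_{\ell\ge1}(m+\ell+1)^{r-1}\theta^\ell\le Cm^{r-1}.
\end{equation}

\paragraph{Step 1: discard the coarse levels.}
Let $\ck=\{k:|k|>m,\ \min_jk_j>L\}$ and
$\tilde W=(n\sigma)^{-1}\sum_{k\in\ck}S_k$. If $s=1$, then $\tilde W=W$. If
$s\ge2$, then orthogonality, Lemma \ref{lem:fourth} with $l=0$, \eqref{eq:scale}
and \eqref{eq:weights} give
\[
\E(W-\tilde W)^2\le\frac{C}{m^{s-1}}\sum_{k:\,\min_jk_j\le L}w(k)^2
\le\frac{C(L+1)}{m}\to0 .
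\]
So $V:=\E\tilde W^2\to1$, and it suffices to prove that $\tilde W$ is
asymptotically normal.

\paragraph{Step 2: form a martingale.}
For $k\in\ck$ and each word $p$ of length $L$, put
\[
Z_{q,k}=\frac1{n\sigma}\sum_{i:\,a_i\in B_q}f_k(u_i),\qquad
U_q=\sum_{k\in\ck}Z_{q,k},\qquad Y_p=\sum_{q:\,q_1=p}U_q .
\]
Then $\tilde W=\sum_pY_p$. Lemma \ref{lem:fourth} with $l=L\one$, \eqref{eq:scale}
and \eqref{eq:weights} give
\begin{equation}\label{eq:norms}
\norm{Z_{q,k}}_4\le CR^{-s/2}m^{-(s-1)/2}w(k),\qquad
\norm{U_q}_4\le CR^{-s/2}m^{(s-1)/2}.
\end{equation}

Let \emph{tree} $(j,p)$ be the family of permutations $\pi_{j,v}$ whose word $v$
begins with $p$, including $v=p$. The trees are independent of each other and of
$\cc$. The variable $U_q$ depends only on $\cc$ and the $s$ trees $(j,q_j)$. Each
of its terms has a last permutation in each of these trees, because $k_j>L$. By
Lemma \ref{lem:vanish}, for every $j$,
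\begin{equation}\label{eq:degenerate}
\E[U_q\mid\text{all permutations outside tree }(j,q_j)]=0 .
\end{equation}
In particular the $U_q$ are orthogonal. Now reveal all permutations outside the
trees $(1,p)$, and then reveal these $R$ trees one at a time. By
\eqref{eq:degenerate}, the $Y_p$ are martingale differences for this filtration.
Their sum of squares $T=\sum_pY_p^2$ satisfies $\E T=\sum_q\E U_q^2=V$.

\paragraph{Step 3: count pairings.}
We have
\[
\E T^2=\sum\E\bigl[U_{q^1}U_{q^2}U_{q^3}U_{q^4}\bigr],
\]
where the sum is over the quadruples with $q^1_1=q^2_1$ and $q^3_1=q^4_1$. By
\eqref{eq:degenerate}, a quadruple contributes nothing if in some coordinate one of
its four words differs from the other three. So we may assume that in every
coordinate the four words form two pairs of equal words. This leaves at most $3R^2$
choices per coordinate. There are three cases.

\smallskip\noindent
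\emph{(i) In some coordinate all four words are equal.}
There are at most $sR(3R^2)^{s-1}$ such quadruples. By H\"older's inequality and
\eqref{eq:norms}, the absolute values of their contributions add up to at most
$Cm^{2s-2}/R$.

\smallskip
For the remaining quadruples, each coordinate has exactly two distinct words, and
so it determines a pairing of $\{1,2,3,4\}$. Let $J$ be the set of coordinates
whose pairing is $\{1,2\},\{3,4\}$. Note that $1\in J$.

\smallskip\noindent
\emph{(ii) $J=\otos$.}
Here $q^1=q^2=q$ and $q^3=q^4=q'$, where $q$ and $q'$ differ in every coordinate.
Then $U_q$ and $U_{q'}$ depend on different trees, so they are independent given
$\cc$. The total contribution is at most
\[
\E\sum_{q,q'}\E[U_q^2\mid\cc]\,\E[U_{q'}^2\mid\cc]
=\E\Bigl(\sum_q\E[U_q^2\mid\cc]\Bigr)^2=V^2,
\]
by Lemma \ref{lem:cond} with $H=(n\sigma)^{-1}\sum_{k\in\ck}f_k$.

\smallskip\noindent
\emph{(iii) $1\le|J|\le s-1$.}
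Fix such a quadruple, and expand its contribution as the sum of
$\E\prod_{r=1}^4Z_{q^r,k^r}$ over $k^1,\dots,k^4\in\ck$. Suppose that $r$ and $r'$
are paired in coordinate $j$. The other two factors do not use tree $(j,q^r_j)$. If
$k^r_j>k^{r'}_j$, then the last permutation in coordinate $j$ of each term of
factor $r$ is not used by factor $r'$ either, and the expectation vanishes by Lemma
\ref{lem:vanish}. So we may assume that \emph{paired factors have equal levels} in
every coordinate.

Now choose $k^1,\dots,k^4$ in order. The level $k^1$ has $s$ free coordinates. The
level $k^2$ agrees with $k^1$ on $J$, so it has $s-|J|\ge1$ free coordinates.
Outside $J$, factor $3$ is paired with factor $1$ or $2$, so $k^3$ has $|J|\ge1$
free coordinates. Finally, $k^4$ is determined. By \eqref{eq:weights},
\[
\sum w(k^1)w(k^2)w(k^3)w(k^4)\le C\,m^{s-1}\,m^{s-|J|-1}\,m^{|J|-1}=Cm^{2s-3}.
\]
By H\"older's inequality and \eqref{eq:norms}, the quadruple contributes at most
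$CR^{-2s}/m$. There are at most $(3R^2)^s$ quadruples, so this case contributes at
most $C/m$.

\smallskip
Adding the three cases and subtracting $(\E T)^2=V^2$, we obtain
\[
\var(T)\le\frac{Cm^{2s-2}}{R}+\frac Cm\to0,
\]
since $R=b^{\lfloor\sqrt m\rfloor}$ grows faster than any power of $m$. Hence
$T\to1$ in probability. Moreover, every quadruple that contributes to
$\sum_p\E Y_p^4$ falls under case (i), so
\[
\bigl(\E\max_pY_p^2\bigr)^2\le\sum_p\E Y_p^4\le\frac{Cm^{2s-2}}{R}\to0 .
\]
Both conditions in \eqref{eq:mcleish} hold, and the theorem follows. \qed

\section{Digital Nets with $t>0$}\label{sec:digital}

This section is not needed for Theorems \ref{thm:lower} and \ref{thm:clt}. A net is
\emph{digital} if its indices can be identified with $\mathbb F_b^m$, and its
digits with elements of $\mathbb F_b$, so that the digits of $a_i$ are linear
functions of $i$. The nets of Sobol' are examples. Owen \cite{Owen25} points out
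that no central limit theorem had been proved for them when $t>0$.

\begin{propo}
For each fixed $t$, Theorems \ref{thm:lower} and \ref{thm:clt} also hold for
digital $(t,m,s)$-nets.
\end{propo}

\begin{proof}
For Theorem \ref{thm:clt}, replace $m$ by $m-t$ in \eqref{eq:error},
\eqref{eq:var}, Lemma \ref{lem:fourth}, the condition $sL\le m$, and the
definitions of $w$ and $\ck$. In the proof of Lemma \ref{lem:fourth}, a box of level
$h$ then holds at most $b^{s+t}$ points, and only constants change. In the proof of
Lemma \ref{lem:cond}, the occupied boxes of level $r$ correspond to cosets of the
kernel of one linear map. They all hold the same number $N(r)$ of points, so the
pair count is $b^{m-sL}N(r)$, which again does not depend on $q$.

For Theorem \ref{thm:lower} we use Owen's variance formula
\cite[Theorem 2]{Owen97a}. For $k\ne0$ it gives
$\E S_k^2=n\Gamma_k\norm{f_k}_2^2$ for every square integrable function of the
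digits, where $\Gamma_k\ge0$ depends only on $a_1,\dots,a_n$. Apply it to the
indicator of a box of level $l$, with $|l|=m+1$. This function has mean square
$1/(bn)$, and only levels $k\le l$ occur in it. The number of scrambled points in
the box is an integer with mean $1/b$, so its variance is at least $1/b-1/b^2$.
Therefore
\[
\frac1{2b}\le\frac1b\max\{\Gamma_k:k\le l,\ |k|>m-t\}.
\]
So some $k\le l$ with $|l|-|k|\le t$ has $\Gamma_k\ge1/2$. There are at least
$cm^{s-1}$ choices of $l\ge(K+t)\one$, and each $k$ arises from at most $(t+1)^s$
of them. By Lemma \ref{lem:lower}, at least $cm^{s-1}$ levels satisfy
$\E S_k^2\ge cn\theta^{2m}$, which gives \eqref{eq:lower}.
\end{proof}

\section{Discussion}

Case (iii) shows where normality comes from when $s\ge2$. A single $S_k$ need not
be close to normal. For example, take the Hammersley net with $b=s=2$,
$f(x)=x_1x_2$, $k\ge\one$ and $|k|=m+1$. Then $S_k$ is a multiple of the product of
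two independent sums of random signs. Normality arises from adding about $m^{s-1}$
levels, and this is why the bound on $\var(T)$ contains the term $1/m$. Lemma
\ref{lem:cond} is the only step in the proof of Theorem \ref{thm:clt} that needs
more than the $(t,m,s)$-net property for a fixed $t$. We do not know how far it can
be relaxed for nets that are neither digital nor of quality $t=0$.

\appendix

\section{Proofs of the Supporting Lemmas}\label{app}

\subsection{The size of $f_k$}\label{app:size}

\begin{proof}[Proof of Lemma \ref{lem:size}]
Any two points $x,x'\in\cx^{(j)}$ are joined by an axis-parallel path of length
$\norm{x-x'}_1$ inside $\cx^{(j)}\cap\rect[x,x']$. To see this, let $y$ be the
componentwise median of $x$, $x'$ and $\xi_j$. It lies in each of
$\rect[\xi_j,x]$, $\rect[\xi_j,x']$ and $\rect[x,x']$. Move from $x'$ to $y$, and
then from $y$ to $x$, one component at a time.

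Fix $u$ and $k\ne0$, and let $J=\{j:k_j\ge1\}$. Let $X_j$ be uniform on the cell
indexed by the first $k_j$ digits of $u_j$. For $j\in J$, let $X'_j$ be uniform on
the parent of that cell. Take all these points independent. By definition, $f_k(u)$
is the expectation of the mixed difference of $f$ between $X'_j$ and $X_j$ over
$j\in J$. Let $\gamma_j:[0,1]\to\cx^{(j)}$ be the path above from $X'_j$ to $X_j$,
and let $\gamma_j\equiv X_j$ for $j\notin J$. The fundamental theorem of calculus,
applied once for each $j\in J$, gives
\begin{equation}\label{eq:ftc}
f_k(u)=\E\int_{[0,1]^J}\Bigl\langle\nabla^Jf(\gamma(\tau)),\,
\bigotimes_{j\in J}\dot\gamma_j(\tau_j)\Bigr\rangle\,d\tau .
\end{equation}
The gradient is bounded, and $\gamma_j$ has length at most $C\theta^{k_j}$ by
sphericity. Hence $|f_k(u)|\le C\theta^{|k|}$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:lower}]
Let $k\ge K\one$. The constants in this proof do not depend on $K$. Fix words $v_j$
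of length $k_j-1$, and let $g$ be the value of $\nabla^\otos f$ at some point of
$\prod_j\cx^{(j)}_{v_j}$. Suppose that each $u_j$ begins with $v_j\alpha_j$. The
paths in \eqref{eq:ftc} stay within $C\theta^K$ of the chosen point, so the gradient
there is $g+O(\theta^{\beta K})$. Since
$\E\int\dot\gamma_j=z_{j,v_j\alpha_j}-z_{j,v_j}$, independence gives
\[
f_k(u)=\Bigl\langle g,\bigotimes_j(z_{j,v_j\alpha_j}-z_{j,v_j})\Bigr\rangle
+O(\theta^{|k|+\beta K}).
\]
The mean square of the first term over $\alpha\in\ints_b^s$ is
$b^{-s}g^T\bigl(\bigotimes_jA_{j,v_j}\bigr)g$. This is at least
$c\theta^{2|k|}\norm{g}^2$, because eigenvalues multiply under tensor products. The
average of $\norm{g}^2$ over the words $v_j$ is within $O(\theta^{\beta K})$ of the
average of $\norm{\nabla^\otos f}^2$ over $\cx^\otos$, which is positive for
$f\in\mathcal F_s$. For large $K$, the triangle inequality now gives
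$\norm{f_k}_2\ge(c-C\theta^{\beta K})\theta^{|k|}$, and the lemma follows.
\end{proof}

\subsection{Two counting lemmas}\label{app:count}

\begin{proof}[Proof of Lemma \ref{lem:fourth}]
Choose a level $h$ with $l\le h\le k^-$ and $|h|=\min(m,|k^-|)$. Then
$m-s\le|h|\le m$, so each box of level $h$ holds at most $b^s$ points of the net.
Expand the fourth power into products of four terms. By Lemma \ref{lem:vanish}, a
product has mean zero unless, in each coordinate $j$, the prefixes of length $k_j^-$
of its four points form two pairs of equal words. The same is then true of the
prefixes of length $h_j$. Inside $B$, these can be chosen in at most
$3b^{2(h_j-l_j)}$ ways. So at most
\[
3^s\,b^{2(|h|-|l|)}\,b^{4s}\le Cb^{2(m-|l|)}
\]
products have nonzero mean. By Lemma \ref{lem:size}, each is at most
$C\theta^{4|k|}$ in absolute value.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:cond}]
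The permutations that generate $\cc$ send $B_q$ to a box $B_{q^*}$, and
$q\mapsto q^*$ is a bijection. For $a_i,a_{i'}\in B_q$, let
$\rho_j\in\{L,L+1,\dots,\infty\}$ be the length of the common prefix of $a_{ij}$
and $a_{i'j}$. Given $\cc$, the law of $(u_i,u_{i'})$ depends only on $q^*$ and
$\rho$. Indeed, in coordinate $j$ the first $L$ digits are $q^*_j$, the digits in
places $L+1,\dots,\rho_j$ are common and uniform, the next place holds a uniform
pair of distinct digits, and all later digits are uniform. All these choices are
independent.

For any level $r\ge L\one$, the number of ordered pairs $(i,i')$ in $B_q$ with
$\rho\ge r$ is $b^{m-sL}\max(1,b^{m-|r|})$, which does not depend on $q$. By
inclusion and exclusion, neither does the number of pairs with any given $\rho$.
Expanding the square, we see that the $q$th summand in the lemma equals $G(q^*)$
for one nonrandom function $G$. The sum is therefore $\sum_qG(q^*)=\sum_qG(q)$.
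\end{proof}

\end{document}
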